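\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,indentfirst,cite}
\usepackage[a4paper,margin=2cm]{geometry}
\def\ve{\varepsilon} \def\vt{\vartheta} \def\vp{\varphi} \def\de{\delta} \def\Om{\Omega}
\def\hr{\hat\rho} \def\hu{\hat u} \def\hth{\hat\theta} \def\hp{\hat p} \def\hU{\hat U}
\def\cD{\mathcal D} \def\hD{\hat{\mathcal D}} \def\cM{\mathcal M} \def\cB{\mathcal B}
\def\lan{\langle} \def\ran{\rangle} \def\leq{\leqslant} \def\geq{\geqslant}
\def\be{\begin{equation}} \def\ee{\end{equation}}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{\indent Theorem}
\newtheorem{proposition}{\indent Proposition}
\newtheorem{lemma}{\indent Lemma}
\newtheorem{corollary}{\indent Corollary}
\newtheorem{rem}{\indent Remark}
\allowdisplaybreaks
\begin{document}
\begin{center}
\bf ON THE 3D HEAT-CONDUCTING COMPRESSIBLE NAVIER--STOKES\\[2pt]
EQUATIONS WITH LARGE BOUNDED DATA: A LIPSCHITZ BOUND IN $H^{-1}$,\\[2pt]
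GLOBAL SOLUTIONS AND THE SHARP ERROR OF HOMOGENIZATION
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
\textbf{Abstract.} We study the 3D Navier--Stokes equations of a viscous heat-conducting perfect gas on the torus. The initial density, its reciprocal, the velocity and the temperature are only assumed to be bounded, and they may be arbitrarily large. We prove a Lipschitz bound for the difference between a weak solution and a smooth one in terms of the initial differences of the density, momentum and total energy in $H^{-1}$. If these differences are small, weak solutions exist and stay bounded on the whole time interval under consideration, which may be infinite. This gives global solutions for discontinuous rapidly oscillating data of arbitrary amplitude and energy, whenever the averaged data generate a global bounded smooth flow. For oscillations of period $\ve$, we obtain the homogenization error bound $O(\ve)$, uniformly in time, and show that its order is sharp. For random oscillations of the density and temperature, we prove a central limit theorem with fluctuations of order $\ve^{3/2}$.
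\end{quote}

\section{\normalsize\bf Introduction}

In one space dimension, the equations of a viscous heat-conducting perfect gas are globally well posed for large data. This is due to Kazhikhov for strong solutions \cite[Ch.~2]{AKM} and to Amosov and Zlotnik for discontinuous data \cite{AZ89}. For rapidly oscillating data, the flow is described by the two-scale equations of Bakhvalov and Eglit \cite{BE}. They were justified in \cite{AZ98}; see also \cite{Serre} and the recent study \cite{GJ} of mixtures. Zlotnik \cite{Z26} proved that the solution is Lipschitz continuous with respect to the initial velocity and total energy in norms of $H^{-1}$-type. From this he deduced the homogenization error bound $O(\ve)$ on finite time intervals. His argument uses Lagrangian mass coordinates and the global 1D a priori bounds.

Neither tool exists in 3D. The large-data theory of weak solutions \cite{FN} requires constitutive laws that exclude the perfect gas with constant coefficients. For this gas, global solutions are known for data close to an equilibrium \cite{MN,Dan}, for small energy \cite{H97,HL18}, and under other smallness conditions such as small mass \cite{WZ}. Large smooth solutions are known to be stable in strong norms \cite{HHW}. A local well-posedness theory for discontinuous densities that are close to a constant and have striated regularity is given in \cite{FM}. Oscillations of a fixed amplitude and of period $\ve\to0$ are not small in any of these senses. Their homogenization in several dimensions has been studied for barotropic fluids by compactness methods \cite{Lions,Hil,BH,BZ}. For the heat-conducting perfect gas, we are not aware of a multidimensional error bound or of a global existence theorem for such data.

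In this paper, we obtain both. Let $U=(\rho,m,E)$ be the vector of the density, momentum and total energy. Let $\hU$ be a smooth solution on the 3D torus for $0\leq t\leq T$, where $T=\infty$ is allowed if $\hU$ and its derivatives are bounded. We take initial data with $\rho^0$, $1/\rho^0$, the velocity $u^0$ and the temperature $\theta^0$ bounded by an arbitrarily large number $N$, and with no regularity. The first main result (Theorems \ref{th1} and \ref{th2}) states that if
\[
\de:=\|U^0-\hU(0)\|_{H^{-1}}
\]
is small enough, then a bounded weak solution exists up to time $T$, and every such solution satisfies
\[
\sup_t\|U(t)-\hU(t)\|_{H^{-1}}\leq K\de .
\]
In particular, bounded data generate a global solution as soon as finitely many of their nonconstant Fourier modes are small, however large the remaining modes are.

The second main result (Theorems \ref{th3}--\ref{th5}) concerns homogenization. For data oscillating with period $\ve$, the velocity and temperature differ from the homogenized ones by $O(\ve)$ in $L^2$, uniformly in time, and this order cannot be improved. If the initial velocity does not oscillate, then $U-\hU$ coincides with the solution to the linearized equations up to $O(\de^2|\ln\de|)$ in the weak sense. This yields the bound $O(\ve^2|\ln\ve|)$ for macroscopic averages in the periodic case and Gaussian fluctuations in the random case.

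The proofs rest on three ingredients.
The first is a bound in a Morrey-type norm for parabolic systems with a rough transported density. It applies both to the momentum equation and to the total energy equation, and it controls the initial layer, where the kinetic energy of oscillations turns into heat.
The second is the $L^2$-estimate of the total energy by duality, which we take over from \cite{Z26}. In 1D, the work of viscous forces is a derivative of $u^2$. This fails in 3D, and we use instead that $|\nabla u|^2\,dxdt$ is a Carleson measure.
The third is the identity of Lions and Desjardins \cite{Lions,Des} for the logarithm of the density. Written for the ratio of two densities, it converts closeness in $H^{-1}$ into pointwise bounds. Measuring the difference of densities in $H^{-1}$ goes back to Hoff \cite{H06}.

Our setting is narrower than that of \cite{Z26} in other respects. There are no boundaries or free terms, $\theta^0$ is bounded, and the solution $\hU$ is smooth. We do not prove that two discontinuous solutions with the same data coincide; all our bounds hold for each of them.

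The plan is the following. Section~\ref{s2} contains the notation and the linear estimates. In Section~\ref{s3}, we prove the Lipschitz bound and the global existence theorem. Section~\ref{s4} treats the second-order expansion and the periodic and random data.

\section{\normalsize\bf The notation and auxiliary results on linear equations}
\label{s2}

Let $\Om=\mathbb R^3/\mathbb Z^3$ and $Q=Q_T=\Om\times(0,T)$. Functions on $\Om$ are identified with periodic functions on $\mathbb R^3$. We write $\|\cdot\|$, $\|\cdot\|_s$, $\|\cdot\|_\infty$ and $\|\cdot\|_Q$ for the norms in $L^2(\Om)$, $H^s(\Om)$, $L^\infty(\Om)$ and $L^2(Q)$. Next, $(\cdot,\cdot)$ is the inner product in $L^2(\Om)$ and the corresponding duality, $\lan y\ran_\Om$ is the mean value, and $[y]$ is the H\"older seminorm of order $\frac14$ on $\Om$. We put $D_t=\partial/\partial t$. The operator $\Delta^{-1}$ annihilates constants and takes values of zero mean, and $R_{ij}=\partial_i\partial_j\Delta^{-1}$. Repeated indices are summed.

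Let $\mu>0$, $3\lambda+2\mu\geq0$ and $\nu=2\mu+\lambda$. We set
\[
S[u]=\mu(\nabla u+\nabla u^T)+\lambda(\dv u)I,\qquad Lu=\dv S[u]=\mu\Delta u+(\mu+\lambda)\nabla\dv u .
\]
Note that $\mu+\lambda>0$. In this section, $A$ is either $L$ or a fixed positive multiple of $\Delta$. The constants $C$ depend only on the physical constants. The positive constants $K$ and $c$ may also depend on the quantities indicated in the statements.

Throughout the section, $\rho$ and $u$ satisfy
\be
M^{-1}\leq\rho\leq M,\quad u\in L^\infty(Q),\quad\nabla u\in L^2(Q),\quad D_t\rho+\dv(\rho u)=0 .
\label{A}
\ee
For $y\in L^\infty(Q)$, we put $\cD y=D_ty+u\cdot\nabla y:=D_ty+\dv(uy)-y\dv u$. By the DiPerna--Lions commutator lemma \cite{DL}, bounded functions with $\cD y\in L^1(Q)$ belong to $C(0,T;L^2(\Om))$, and the chain and product rules hold for them. For example, $\cD\ln\rho=-\dv u$.

If $y\in L^\infty(Q)$ and $\cD y+by=F$ with a bounded $b\geq b_0\geq0$, then
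\be
\|y(t)\|_\infty\leq e^{-b_0t}\|y(0)\|_\infty+\int_0^te^{-b_0(t-s)}\|F(s)\|_\infty\,ds .
\label{transp}
\ee
To see this, differentiate $\int_\Om\rho y^{2j}dx$ and let $j\to\infty$. For $F=0$, a bounded solution exists for every bounded $y(0)$ \cite{DL}. The same argument, with $(\pm y-\text{const})_+^2$ in place of $y^{2j}$, shows that it lies between $\min\{0,\inf y(0)\}$ and $\max\{0,\sup y(0)\}$.

\begin{lemma}
\label{lem1}
The following inequalities hold for functions on $\Om$:
\begin{gather}
\|y\|_\infty\leq K(M)(1+[y])\|\rho y\|_{-1}^{1/11}\quad\text{if}\ \ |y|\leq M,\ \ M^{-1}\leq\rho\leq M,
\label{i1}\\
\|\Delta^{-1}\dv y\|_\infty\leq C\|y\|_{-1}^{1/4}\|y\|_\infty^{3/4},
\label{i2}\\
\|R_{ij}(hy)-hR_{ij}y\|_\infty\leq C[h]\|y\|_\infty,\qquad
\|R_{ij}(hy)-hR_{ij}y\|\leq C\|h\|_3\|y\|_{-1}.
\label{i3}
\end{gather}
\end{lemma}
\begin{proof}
Testing $\rho y$ with a nonnegative mollifier of radius $r\leq\frac14$, we get
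$\|y\|_\infty\leq K(r^{-5/2}\|\rho y\|_{-1}+r^{1/4}[y])$. We take $r=\|\rho y\|_{-1}^{4/11}$; if this number exceeds $\frac14$, then \eqref{i1} is trivial.
Inequality \eqref{i2} follows from $\|\pi\|_\infty\leq C\|\pi\|^{1/4}\|\pi\|_{W^{1,6}(\Om)}^{3/4}$.
The first inequality \eqref{i3} holds because $R_{ij}$ is the sum of a multiple of the identity and a singular integral with a kernel $O(|x|^{-3})$. The second one follows from the bound $|\sigma(n)-\sigma(n')|\leq C|n-n'|/(1+|n'|)$ for the symbol $\sigma$ of $R_{ij}$ and the bound $\sum|n||h_n|\leq C\|h\|_3$ for the Fourier coefficients of $h$.
\end{proof}

\begin{lemma}
\label{lem2}
Let $y\in L^\infty(Q)$, $\nabla y\in L^2(Q)$ and $D_t(\rho y)+\dv(\rho y\otimes u)=F\in L^2(0,T;H^{-1})$. Then, for any Lipschitz function $\zeta(x,t)$ and all $0\leq t_1<t_2\leq T$,
\be
\tfrac12(\rho|y|^2,\zeta)\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\big[\tfrac12(\rho|y|^2,\cD\zeta)+(F,\zeta y)\big]dt .
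\label{en}
\ee
Here $y(t)=(\rho y)(t)/\rho(t)$ is defined for every $t$ by the weak continuity of $\rho y$ and $\rho$.
\end{lemma}
\begin{proof}
Let the subscript $\eta$ denote mollification in $x$, and let $y^\eta=(\rho y)_\eta/\rho_\eta$ be the Favre average. If $\omega_\eta$ is the mollifier, then
\[
\nabla y^\eta(x)=\frac1{\rho_\eta(x)}\int\nabla\omega_\eta(x-x')\rho(x')\big(y(x')-y^\eta(x)\big)dx' .
\]
By the Poincar\'e inequality, $|\nabla y^\eta(x)|$ is at most $K$ times the mean of $|\nabla y|$ over the ball $B_\eta(x)$. Thus $y^\eta\to y$ boundedly and almost everywhere for each $t$, and $\nabla y^\eta\to\nabla y$ weakly in $L^2(Q)$. We multiply the identity
\[
\tfrac12D_t(\rho_\eta|y^\eta|^2)=y^\eta\cdot\big(F_\eta-\dv(\rho y\otimes u)_\eta\big)+\tfrac12|y^\eta|^2\dv(\rho u)_\eta
\]
by $\zeta$, integrate by parts and let $\eta\to0$. This is possible since each term contains $\nabla y^\eta$ at most linearly.
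\end{proof}

By summing integer translates of $\zeta$, we may use \eqref{en} with integrals over $\mathbb R^3$ and a compactly supported or exponentially decaying $\zeta$.

In the rest of the section, $T\leq1$. Let $P_r=P_r(x_0,t_0)=B_r(x_0)\times(t_0-r^2,t_0)$. We introduce the Morrey-type norm
\[
\|G\|_{\cM(Q)}:=\sup_{x_0\in\Om,\ 0<t_0\leq T,\ 0<r\leq\sqrt{t_0}}\Big(\frac{\sqrt{t_0}}r\Big)^{1/4}\Big(r^{-3}\int_{P_r}|G|^2dxdt\Big)^{1/2}.
\]
The cylinders with $r=\sqrt{t_0}$ give the Carleson norm used by Koch and Tataru \cite{KT}. Clearly,
\[
C^{-1}\|G\|_Q\leq\|G\|_{\cM(Q)}\leq C\sqrt T\,\|G\|_{L^\infty(Q)}.
\]
On $\Om\times(s,s')$, the norm is defined by a shift in time.

\begin{proposition}
\label{pr1}
Let \eqref{A} hold and $\sqrt T\|u\|_{L^\infty(Q)}\leq1$. Let $y\in L^\infty(Q)$ with $\nabla y\in L^2(Q)$ satisfy
\be
D_t(\rho y)+\dv(\rho y\otimes u)=Ay+\dv G,
\label{lin1}
\ee
and put $B=\|y(0)\|_\infty+\|G\|_{\cM(Q)}$. Then
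\begin{gather}
\|y\|_{L^\infty(Q)}+\|\nabla y\|_{\cM(Q)}\leq K(M)B,
\label{hol1}\\
|y(x,t)-y(x',t')|\leq K(M)B\,t^{-1/8}\big(|x-x'|+|t-t'|^{1/2}\big)^{1/4},\quad0<t\leq t'\leq T.
\label{hol2}
\end{gather}
\end{proposition}
\begin{proof}
We use Campanato's iteration with a compactness step in the manner of Avellaneda and Lin \cite{AL}. For time-independent $\rho$ and $u=0$, related estimates are given in \cite{Xu}.

1. Fix $(x_0,t_0)$ and put $R=\sqrt{t_0}$. The function $\zeta=e^{-|x-x_0|/R}$ satisfies $|\nabla\zeta|\leq\zeta/R$ and $|u\cdot\nabla\zeta|\leq\zeta/R^2$. Covering $\mathbb R^3$ by balls of radius $R$, we get $\int_0^{t_0}\!\int\zeta|G|^2\leq CR^3B^2$. Hence identity \eqref{en} and the Gronwall lemma give
\be
R^{-5}\int_{P_R}|y|^2+R^{-3}\int_{P_R}|\nabla y|^2\leq KB^2 .
\label{loc}
\ee
For $r\leq R$, we define
\[
\Phi(r)^2=\min_{y_*=\mathrm{const}}r^{-5}\int_{P_r}|y-y_*|^2,\qquad\Gamma(r)^2=r^{-3}\int_{P_r}|G|^2\leq B^2(r/R)^{1/2}.
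\]
Due to \eqref{A}, the function $y-y_*$ also solves \eqref{lin1}. Identity \eqref{en} with the square of a cut-off function then yields the Caccioppoli inequality
\be
r^{-3}\int_{P_{3r/4}}|\nabla y|^2\leq K\big(\Phi(r)^2+\Gamma(r)^2\big).
\label{cac}
\ee

2. Let $\rho_*(x)D_th=Ah$ in $P_{3/4}$, where $M^{-1}\leq\rho_*\leq M$ and the norms of $h$ and $\nabla h$ in $L^2(P_{3/4})$ are at most $K$. The equation is preserved by one-sided mollification in $t$ and by differentiation in $t$. Testing with $\zeta^2D_th$, where $\zeta$ is a cut-off function, bounds $D_th$ in $L^2$ on a smaller cylinder. The Caccioppoli inequality for $D_th$ then bounds $\nabla D_th$. By repetition, $h$, $D_th$ and $D_t^2h$ are bounded in $L^\infty_tL^2_x(P_{5/8})$.

Since $Ah=\rho_*D_th$ and $AD_th=\rho_*D_t^2h$, the functions $h$ and $D_th$ are bounded in $L^\infty_tH^2_x(P_{1/2})$. In 3D we have $H^2\subset C^{1/2}$, so that
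\be
\min_{h_*=\mathrm{const}}\Big(\sigma^{-5}\int_{P_\sigma}|h-h_*|^2\Big)^{1/2}\leq K_1\sigma^{1/2},\qquad0<\sigma\leq\tfrac12 .
\label{frozen}
\ee

3. We fix $\sigma\leq\frac12$ with $K_1\sigma^{1/4}\leq\frac14$. We claim that there is $\eta=\eta(M)\in(0,1)$ such that
\be
\Phi(\sigma r)\leq\tfrac12\sigma^{1/4}\big(\Phi(r)+\eta^{-1}\Gamma(r)\big)\quad\text{for}\ \ r\leq\eta R .
\label{decay}
\ee
Suppose that this fails for every $\eta=1/n$. We rescale $P_r$ to $P_1$, subtract a constant and normalize. This gives solutions $(\rho_n,u_n,y_n,G_n)$ of \eqref{A} and \eqref{lin1} in $P_1$ such that
\[
|u_n|\leq1/n,\quad\|G_n\|_{L^2(P_1)}\leq1/n,\quad\|y_n\|_{L^2(P_1)}\leq1,\quad\Phi_n(\sigma)>\tfrac12\sigma^{1/4}.
\]
By \eqref{cac}, along a subsequence $y_n\to h$ and $\nabla y_n\to\nabla h$ weakly in $L^2(P_{3/4})$. Also $\rho_n\to\rho_*$ weakly-star, and $D_t\rho_*=0$.

The equations and the Aubin--Lions lemma show that $\rho_n$ and $\rho_ny_n$ are precompact in $L^2_tH^{-1}_x(P_{3/4})$. Consequently $\rho_ny_n\to\rho_*h$ weakly, and then $\int\zeta\rho_n|y_n|^2\to\int\zeta\rho_*|h|^2$ for $\zeta\in C_0^\infty(B_{3/4})$. It follows that $\int\zeta\rho_n|y_n-h|^2\to0$, so $y_n\to h$ in $L^2(P_{1/2})$. Since $\rho_*D_th=Ah$, this contradicts \eqref{frozen}.

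4. We iterate \eqref{decay} starting from $r=\eta R$ and use \eqref{loc}. This gives $\Phi(r)\leq KB(r/R)^{1/4}$ for all $r\leq R$. Together with \eqref{loc} and \eqref{cac}, it proves the bound for $\nabla y$. It also shows that the means of $y$ over all $P_r$ are bounded by $KB$, which proves the bound for $y$. Finally, \eqref{hol2} follows from Campanato's characterization of H\"older functions if $|x-x'|+|t-t'|^{1/2}\leq\sqrt t/4$, and from \eqref{hol1} otherwise.
\end{proof}

Let $W(Q)$ be the space with the norm
$\|\psi\|_{W(Q)}=\max_t\|\psi(t)\|_1+\|\nabla^2\psi\|_Q+\|D_t\psi\|_Q$.

\begin{proposition}
\label{pr2}
1. The following inequality holds:
\be
\big\||G|\,|\nabla\psi|\big\|_Q\leq C\|G\|_{\cM(Q)}\|\psi\|_{W(Q)}.
\label{carl}
\ee

2. Let $b$ be a measurable scalar function on $Q$ with $M^{-1}\leq b\leq M$. Let $y\in L^2(Q)\cap C(0,T;H^{-1})$ satisfy
\[
D_ty=A(by)+F_1+F_2+\dv F_3,\qquad|F_3|\leq|G||h|,
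\]
where $F_1\in L^2(0,T;H^{-1})$, $F_2\in L^2(0,T;H^{-2})$ and $F_3\in L^2(Q)$. Then
\begin{multline}
\max_t\|y(t)\|_{-1}+\|y\|_Q\\
\leq K(M)\big(\|y(0)\|_{-1}+\|F_1\|_{L^1(0,T;H^{-1})}+\|F_2\|_{L^2(0,T;H^{-2})}+\|G\|_{\cM(Q)}\|h\|_Q\big).
\label{dual}
\end{multline}
\end{proposition}
\begin{proof}
1. We adapt the classical proof of the Carleson embedding by Green's formula (Uchiyama's lemma). Let $\|G\|_{\cM(Q)}=1$, let $\psi$ be smooth, and put $g=\min\{|G|^2,n\}$. Let $D_tH-\Delta H=g$ and $H(0)=0$.

We write $H(x_0,t_0)$ as a heat potential on $\mathbb R^3$ and put $R=\sqrt{t_0}$. The kernel is at most $Cr^{-3}$ on $P_r\setminus P_{r/2}$, and it is at most $CR^{-3}e^{-|x-x_0|^2/(8R^2)}$ outside $P_R$. Summing over $r=2^{-j}R$ and over a covering of $\mathbb R^3$ by balls of radius $R$, we get $0\leq H\leq C_0$.

The function $H_1=(C_0+1)H-\frac12H^2$ satisfies
\[
D_tH_1-\Delta H_1\geq g+|\nabla H|^2,\qquad0\leq H_1\leq C,\qquad|\nabla H_1|\leq C|\nabla H| .
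\]
We multiply the first inequality by $|\nabla\psi|^2$ and integrate by parts:
\begin{align*}
\mathcal I:=\int_Q(g+|\nabla H|^2)|\nabla\psi|^2
&\leq(H_1,|\nabla\psi|^2)\big|_{t=T}+\int_Q\big[2D_t\psi\cdot\dv(H_1\nabla\psi)+\nabla H_1\cdot\nabla|\nabla\psi|^2\big]\\
&\leq C\|\psi\|_{W(Q)}^2+C\|\psi\|_{W(Q)}\mathcal I^{1/2}.
\end{align*}
Thus $\mathcal I\leq C\|\psi\|_{W(Q)}^2$, and \eqref{carl} follows as $n\to\infty$.

2. For $t_1\leq T$, consider the backward problem $D_t\psi+bA\psi=F$ in $Q_{t_1}$, $\psi(t_1)=\psi_1$. Multiplying the equation by $A\psi$, we obtain
\[
\|\psi\|_{W(Q_{t_1})}\leq K(\|\psi_1\|_1+\|F\|_{Q_{t_1}}).
\]
The problem is therefore solvable in $W(Q_{t_1})$, by continuation in $b$ from $b=1$. For its solution, we have
\[
(y(t_1),\psi_1)-\int_0^{t_1}(y,F)\,dt=(y(0),\psi(0))+\int_0^{t_1}\big[(F_1+F_2,\psi)-(F_3,\nabla\psi)\big]dt .
\]
We estimate the last term by \eqref{carl} and take the supremum over $\psi_1$ and $F$.
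\end{proof}

\section{\normalsize\bf The periodic problem for the 3D compressible Navier--Stokes system of equations}
\label{s3}

The balance laws of mass, momentum and total energy for a perfect polytropic gas are
\begin{gather}
D_t\rho+\dv m=0,
\label{e1}\\
D_tm+\dv(m\otimes u)+\nabla p=Lu,
\label{e2}\\
D_tE+\dv\big((E+p)u\big)=\kappa\Delta\theta+\dv(S[u]u),
\label{e3}\\
m=\rho u,\qquad E=\rho e,\qquad e=\tfrac12|u|^2+c_V\theta,\qquad p=k\rho\theta,
\nonumber
\end{gather}
with constants $\kappa,k,c_V>0$. We put $U=(\rho,m,E)$. Problem $\mathcal P$ consists of \eqref{e1}--\eqref{e3} in $Q$ and the initial condition $U(0)=U^0$. For $N>1$, we write $U\in\cB(N)$ if
\[
N^{-1}\leq\rho\leq N,\qquad|u|\leq N,\qquad0\leq\theta\leq N .
\]

We call $U$ a \textit{weak solution} on $[0,T]$ if $U$ and $U^0$ belong to some $\cB(M)$ almost everywhere, $\nabla u,\nabla\theta\in L^2(Q)$, and \eqref{e1}--\eqref{e3} hold in the sense of distributions. Then $U\in C(0,T;H^{-1})$, which gives sense to the initial condition. A weak solution on $[0,\infty)$ is one on every finite interval.

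Both $u$ and $e$ satisfy equations of the form \eqref{lin1}, respectively with
\be
A=L,\quad G=-pI\qquad\text{and}\qquad A=\tfrac\kappa{c_V}\Delta,\quad G=S[u]u-\tfrac\kappa{2c_V}\nabla|u|^2-pu .
\label{GG}
\ee
We apply Proposition \ref{pr1} first to $u$ and then to $e$, on successive overlapping intervals of length at most $M^{-2}$. It shows that $u$ and $\theta$ are continuous for $t>0$. Hence $U(t)\in\cB(M)$ for every $t$, and any time can be taken as the initial one. Moreover,
\be
\|(\nabla u,\nabla\theta)\|_{\cM(\Om\times(s,s'))}\leq K(M)\ \ \text{for}\ \ s'-s\leq M^{-2},\qquad[u(t)]+[\theta(t)]\leq K(M)(1+t^{-1/8}).
\label{reg}
\ee

We use one known result on the nonlinear system, the \textit{continuation principle}. For smooth data with $\rho^0,\theta^0>0$, there is a smooth solution with $\rho,\theta>0$ on a maximal interval $[0,T_*)$. If $T_*<\infty$, this solution does not remain in any $\cB(M)$. See \cite{HL13,FWZ}, and \cite[Section 2]{BLM} for the periodic setting.

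Let $0<T\leq\infty$, and let $N>1$ and $\hat N$ be arbitrarily large. We impose the following conditions.

$(C_1)$ The initial data satisfy $U^0\in\cB(N)$.

$(C_2)$ The vector $\hU$ is a $C^\infty$-solution of \eqref{e1}--\eqref{e3} on $[0,T]$ (on $[0,\infty)$ if $T=\infty$), and for all $t$
\[
\hU(t)\in\cB(N),\qquad\hth\geq N^{-1},\qquad\|(\hr,\hu,\hth)(t)\|_{C^4(\Om)}\leq\hat N .
\]

We put $\de=\|U^0-\hU(0)\|_{-1}$ and $\hD=D_t+\hu\cdot\nabla$, and we introduce the relative variables
\begin{gather*}
a=\rho-\hr,\qquad v=u-\hu,\qquad\vt=\theta-\hth,\qquad q=p-\hp=k\rho\vt+k\hth a,\\
w=\rho v,\qquad z=\rho\big(\tfrac12|v|^2+c_V\vt\big),\qquad X(t)=\|(a,w,z)(t)\|_{-1}.
\end{gather*}
The vector $(a,w,z)$ is a linear function of $U-\hU$ with smooth coefficients:
\be
U-\hU=(a,\ w+a\hu,\ z+w\cdot\hu+a\hat e).
\label{change}
\ee
Thus $X(t)$ is equivalent to $\|U(t)-\hU(t)\|_{-1}$. The relative variables satisfy the equations
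\begin{gather}
D_ta+\dv(a\hu+w)=0,
\label{r1}\\
D_tw+\dv(w\otimes u)+\nabla q=Lv+f,
\label{r2}\\
D_tz+\dv(zu+k\theta w)=\kappa\Delta\vt+\dv(S[v]v)+g,
\label{r3}
\end{gather}
where
\begin{gather*}
f=-(w\cdot\nabla)\hu-a\hD\hu,\\
g=2S[\hu]:\nabla v+v\cdot(\nabla\hp+f)-q\dv\hu-c_V\big(a\hD\hth+w\cdot\nabla\hth\big).
\end{gather*}

Their derivation only requires multiplying \eqref{e1}--\eqref{e3} by smooth functions. Equation \eqref{r2} follows from $w=m-\rho\hu$ and $\hr\hD\hu=L\hu-\nabla\hp$. For $z=E-m\cdot\hu+\rho(\frac12|\hu|^2-c_V\hth)$, we first get
\[
D_tz+\dv(zu)=\kappa\Delta\theta+\dv\big((S[u]-pI)v\big)+(S[u]-pI):\nabla\hu-w\cdot\cD\hu-c_V\rho\,\cD\hth .
\]
Then we insert $\cD=\hD+v\cdot\nabla$, the equation for $\hu$ and the equation $c_V\hr\hD\hth=\kappa\Delta\hth+(S[\hu]-\hp I):\nabla\hu$.

Let $\omega(t)=\|\nabla(\hr,\hu,\hth)(t)\|_{C^2(\Om)}$. By the last two equations, $\|(\hD\hu,\hD\hth)\|_{C^1(\Om)}\leq K\omega$. Hence, for $U\in\cB(M)$ with $M\geq N$, we have
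\be
|v|+|\vt|\leq K(|w|+|z|),\qquad\|f\|_{-1}\leq K\omega X,\qquad\|g\|_{-1}\leq K\omega\,(X+\|w\|+\|z\|),
\label{fg}
\ee
where $K=K(M,\hat N)$.

We also need an equation for the ratio of the densities. The function $\pi=\Delta^{-1}\dv w$ belongs to $L^\infty(Q)\cap H^1(Q)$. We apply $\Delta^{-1}\dv$ to \eqref{r2} and add the equation $\nu\cD\ln(\rho/\hr)=-\nu\dv v-\nu v\cdot\nabla\ln\hr$. The terms with $\dv v$ cancel, and we obtain
\begin{gather}
\cD Y=-k\hth a+r,\qquad Y:=\nu\ln(\rho/\hr)+\pi,
\label{Y}\\
r:=-k\rho\vt+\lan q\ran_\Om-\big(R_{ij}(u_jw_i)-u_jR_{ij}w_i\big)+\Delta^{-1}\dv f-\nu v\cdot\nabla\ln\hr .
\nonumber
\end{gather}

We begin with the initial layer.

\begin{proposition}
\label{pr3}
There are $K_0(N)\geq N$ and $\tau(N)\in(0,1]$ with the following properties. Under condition $(C_1)$, problem $\mathcal P$ has a weak solution on $[0,\tau(N)]$. Every weak solution belongs to $\cB(K_0(N))$ at all times $t\leq\tau(N)$ at which it is defined.
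\end{proposition}
\begin{proof}
1. Let a weak solution belong to $\cB(M)$ with $M\geq N$. We show that it belongs to some $\cB(K_0(N))$ for $t\leq\tau_1(M)$.

We use \eqref{Y} with the constant solution $(\hr,\hu,\hth)=(1,0,1)$, so that $w=m$ and $f=0$. For $t\leq M^{-2}$, bounds \eqref{i3} and \eqref{reg} give $\|\cD Y(t)\|_\infty\leq K(M)t^{-1/8}$. Also $\|m(t)-m(0)\|_{-1}\leq K(M)t^{1/2}$ by \eqref{e2} and \eqref{reg}. Thus \eqref{i2} implies
\[
\|\pi(t)-\pi(0)\|_\infty\leq K(M)t^{1/8},\qquad\|\pi(0)\|_\infty\leq CN^2 .
\]
By \eqref{transp}, for a sufficiently small $\tau_1(M)\leq M^{-4}$ we get
\[
\nu\|\ln\rho(t)\|_\infty\leq\nu\ln N+2CN^2+1=:\nu\ln N_1,\qquad t\leq\tau_1(M).
\]

Now Proposition \ref{pr1} applies to \eqref{GG} on this interval with $N_1$ in the role of $M$. Since $\|p\|_{\cM}\leq C\sqrt{\tau_1}M^2\leq C$, it gives $\|u\|_{L^\infty}+\|\nabla u\|_{\cM}\leq K(N)$, and then $\|e\|_{L^\infty}\leq K(N)$. This defines $K_0(N)$.

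2. Put $M=K_0(K_0(N))$ and $\tau(N)=\tau_1(M)$. Any weak solution belongs to some $\cB(M_*)$ with $M_*\geq M$. Suppose that it belongs to $\cB(K_0(N))$ on $[0,s]$. By Step 1 with the initial time $s$, it belongs to $\cB(M)$ up to the time $s+\tau_1(M_*)$. By Step 1 with the initial time $0$, it then belongs to $\cB(K_0(N))$ up to the time $\min\{s+\tau_1(M_*),\tau(N)\}$. The second assertion follows after finitely many such steps.

3. We mollify $\rho^0$, $u^0$ and $\max\{\theta^0,1/n\}$. The resulting smooth data belong to $\cB(N)$. By Step 2 and the continuation principle, the smooth solutions $U_n$ exist on $[0,\tau(N)]$ and belong to $\cB(K_0(N))$.

Due to \eqref{hol2} and \eqref{reg}, along a subsequence $u_n$ and $\theta_n$ converge locally uniformly for $t>0$, and their gradients converge weakly in $L^2$. Also $\rho_n$ converges weakly-star and $U_n$ converges in $C(0,\tau(N);H^{-1})$. Every term in \eqref{e1}--\eqref{e3} contains at most one factor that converges only weakly. Hence the limit is a weak solution.
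\end{proof}

The next two theorems form the first main result. No smallness is required in the first of them.

\begin{theorem}
\label{th1}
Let $T<\infty$, let $(C_2)$ hold, and let $U$ be a weak solution on $[0,T]$ that belongs to $\cB(M)$, $M\geq N$. Then
\be
\|U-\hU\|_{C(0,T;H^{-1})}+\|u-\hu\|_Q+\|\theta-\hth\|_Q\leq K(M,\hat N,T)\,\|U^0-\hU(0)\|_{-1}.
\label{lip}
\ee
\end{theorem}
\begin{proof}
It suffices to consider $T\leq T_0(M,\hat N)\leq M^{-2}$, since the bound can then be iterated. We put $Z=\max_tX(t)+\|w\|_Q+\|z\|_Q$. In this proof, $K=K(M,\hat N)$.

1. We test \eqref{r1} with $\alpha=(1-\Delta)^{-1}a$. Integration by parts gives
\[
|(a\hu,\nabla\alpha)|=|(\alpha-\Delta\alpha,\hu\cdot\nabla\alpha)|\leq C\|\nabla\hu\|_\infty\|a\|_{-1}^2 .
\]
Since also $|(w,\nabla\alpha)|\leq\|w\|\|a\|_{-1}$, we get
\be
\max_t\|a(t)\|_{-1}\leq K\big(X(0)+\sqrt T\,Z\big).
\label{ba}
\ee

2. We write \eqref{r2} as $D_tw=L(w/\rho)+F_1+F_2$ with
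\[
F_1=f-\dv(w\otimes u)-k\nabla(\rho\vt),\qquad F_2=-k\nabla(\hth a).
\]
By \eqref{fg}, $\|F_1\|_{L^1(0,T;H^{-1})}+\|F_2\|_{L^2(0,T;H^{-2})}\leq K\sqrt T\,Z$. Proposition \ref{pr2} yields
\be
\max_t\|w(t)\|_{-1}+\|w\|_Q\leq K\big(X(0)+\sqrt T\,Z\big).
\label{bw}
\ee

3. We write \eqref{r3} as $D_tz=\frac\kappa{c_V}\Delta(z/\rho)+F_1+F_2+\dv F_3$, now with
\[
F_1=g-\dv(zu+k\theta w),\qquad F_2=-\tfrac\kappa{2c_V}\Delta|v|^2,\qquad F_3=S[v]v .
\]
Again $\|F_1\|_{L^1(0,T;H^{-1})}\leq K\sqrt T\,Z$. Since $v$ is bounded, $\|F_2\|_{L^2(0,T;H^{-2})}\leq K\|w\|_Q$. Finally, $|F_3|\leq K|\nabla v||w|$, and $\|\nabla v\|_{\cM(Q)}\leq K$ by \eqref{reg}. Proposition \ref{pr2} yields
\be
\max_t\|z(t)\|_{-1}+\|z\|_Q\leq K\big(X(0)+\sqrt T\,Z+\|w\|_Q\big).
\label{bz}
\ee

4. The term $\|w\|_Q$ in \eqref{bz} has no small factor, but it has already been estimated in \eqref{bw}. Therefore \eqref{ba}--\eqref{bz} give $Z\leq K(X(0)+\sqrt T\,Z)$. For small $T$, we obtain $Z\leq2KX(0)$. Together with \eqref{change} and \eqref{fg}, this proves \eqref{lip}.
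\end{proof}

Next we pass to uniform norms. The difference of the densities need not be small in them. It is described by the bounded solution $\beta$ of the linear problem
\be
\cD\beta+\tfrac1\nu\hp\beta=0,\qquad\beta(0)=\hr(0)/\rho^0-1 .
\label{beta}
\ee
Under conditions $(C_1)$ and $(C_2)$, we have
\be
N^{-2}\leq1+\beta\leq N^2,\qquad\|\beta(t)\|_\infty\leq N^2e^{-c_1t},\qquad c_1:=k/(\nu N^2).
\label{beta2}
\ee

\begin{corollary}
\label{cor1}
Under the hypotheses of Theorem \ref{th1}, with $K=K(M,\hat N)$ independent of $T$,
\begin{gather}
\|(v,\vt)(t)\|_\infty\leq K(1+t^{-1/8})X(t)^{1/11},
\label{u1}\\
\|(\hr/\rho-1-\beta)(t)\|_\infty\leq K\max_{0\leq s\leq t}e^{-c_1(t-s)/2}X(s)^{1/11}.
\label{u2}
\end{gather}
\end{corollary}
\begin{proof}
Bound \eqref{u1} follows from \eqref{reg} and from \eqref{i1} for $y=w/\rho$ and $y=z/\rho$.

Note that $X\leq K$ and $\|f\|_\infty\leq K$. Hence \eqref{i2}, \eqref{i3}, \eqref{reg}, \eqref{fg} and \eqref{u1} give
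\[
\|\pi(t)\|_\infty\leq KX(t)^{1/11},\qquad\|r(t)\|_\infty\leq K(1+t^{-1/4})X(t)^{1/11}.
\]
According to \eqref{Y}, the function $y=e^{-Y/\nu}=(\hr/\rho)e^{-\pi/\nu}$ satisfies
\[
\cD(y-1)+\tfrac1\nu\hp\,(y-1)=\tfrac1\nu\big[\hp\,(e^{-\pi/\nu}-1)-yr\big].
\]
We subtract \eqref{beta} and apply \eqref{transp} with $b_0=c_1$. Since $|y-\hr/\rho|\leq K|\pi|$, this proves \eqref{u2}.
\end{proof}

\begin{lemma}
\label{lem3}
Let $\hU$ be a smooth solution on $[0,\infty)$ with $\hU\in\cB(N)$ and $\hth\geq N^{-1}$. Then $\hU(t)\to\lan\hU(0)\ran_\Om$ in $H^{-1}$ as $t\to\infty$.
\end{lemma}
\begin{proof}
The entropy balance
\[
\frac d{dt}\int_\Om\hr\,(c_V\ln\hth-k\ln\hr)\,dx=\int_\Om\big(\hth^{-1}S[\hu]:\nabla\hu+\kappa\hth^{-2}|\nabla\hth|^2\big)dx
\]
shows that $\nabla\hu,\nabla\hth\in L^2(Q_\infty)$. Let $t_n\to\infty$. As in Step 3 of the proof of Proposition \ref{pr3}, a subsequence of $\hU(\cdot+t_n)$ converges in $C(0,1;H^{-1})$ to a solution of \eqref{e1}--\eqref{e3}. Its velocity and temperature do not depend on $x$. By the conservation of $\lan U\ran_\Om$, they do not depend on $t$ either. Then \eqref{e1} and \eqref{e2} give $k\theta\nabla\rho=0$, so the limit is $\lan\hU(0)\ran_\Om$.
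\end{proof}

\begin{theorem}
\label{th2}
Let $0<T\leq\infty$, let $(C_1)$ and $(C_2)$ hold, and put $M=\max\{K_0(N),2N^3\}$. There is $\de_0>0$ such that the following holds for $\de=\|U^0-\hU(0)\|_{-1}\leq\de_0$.

1. Problem $\mathcal P$ has a weak solution on the whole time interval. Every weak solution on a shorter interval can be continued to the whole one. All these solutions belong to $\cB(M)$.

2. Each of them satisfies, for all $t$, the bounds
\begin{gather}
\|U(t)-\hU(t)\|_{-1}+\|(u-\hu,\theta-\hth)\|_{L^2(Q\cap(\Om\times(t,t+1)))}\leq K\de,
\label{g1}\\
\|(u-\hu,\theta-\hth)(t)\|_\infty\leq K(1+t^{-1/8})\de^{1/11},\qquad
\Big\|\frac1\rho-\frac{1+\beta}{\hr}\Big\|_{L^\infty(Q)}\leq K\de^{1/11}.
\label{g2}
\end{gather}

3. If $T=\infty$, then also
\be
\|U(t)-\hU(t)\|_{-1}\leq K\big(e^{-ct}\de+\bar\de\big),\qquad\bar\de:=|\lan U^0-\hU(0)\ran_\Om|\leq C\de .
\label{g3}
\ee
Here $\de_0$, $K$ and $c$ depend only on $N$, $T$ and $\hU$. For a constant $\hU$, they depend only on $N$.
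\end{theorem}
\begin{proof}
1. Put $M'=K_0(M)$. We reduce the theorem to the following claim.

\smallskip
\textit{If $\de$ is small enough and a weak solution belongs to $\cB(M')$ on a finite interval $[0,T']$, $T'\leq T$, then $X(t)\leq K\de$ there, and \eqref{g3} holds there if $T=\infty$. The constants do not depend on $T'$.}
\smallskip

Suppose that the claim holds and that a weak solution belongs to $\cB(M)$ on $[0,s]$. By Proposition \ref{pr3}, it can be continued to the time $T'=\min\{s+\tau(M),T\}$, and any continuation belongs to $\cB(M')$ up to this time. The claim and Corollary \ref{cor1} show that, for small $\de_0$,
\[
|\hr/\rho-1-\beta|\leq\tfrac12N^{-2}\ \ \text{for}\ \ 0\leq t\leq T',\qquad|v|+|\vt|\leq1\ \ \text{for}\ \ \tau(N)\leq t\leq T'.
\]
By \eqref{beta2}, we get $(2N^3)^{-1}\leq\rho\leq2N^3$. Also $|u|$ and $\theta$ are at most $N+1$ for $t\geq\tau(N)$, and they are at most $K_0(N)$ for $t\leq\tau(N)$. Thus the solution belongs to $\cB(M)$ on $[0,T']$.

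Starting from $s=0$, we obtain Item 1 by induction. Items 2 and 3 then follow from the claim, Corollary \ref{cor1} and Theorem \ref{th1} on intervals of unit length.

For $T<\infty$, the claim is contained in Theorem \ref{th1}. Let $T=\infty$. By Lemma \ref{lem3} and interpolation, $(\hr,\hu,\hth)(t)$ tends in $C^3(\Om)$ to a constant state $(\rho_\infty,u_\infty,\theta_\infty)$. After a Galilean transformation, we may assume that $u_\infty=0$. This does not change $X$, changes $\de$ and $\bar\de$ by bounded factors, and replaces $\cB(M')$ with $\cB(2M')$. In Steps 2 and 3, the constants depend only on $N$ and $\hat N$.

\smallskip
2. Let $0<\eta\leq1$. In Steps 2 and 3, we assume that on some interval $[T_1,T_2]\subset[0,T']$
\be
\|(\hr-\rho_\infty,\hu,\hth-\theta_\infty)\|_{C^3(\Om)}\leq\eta,\qquad|a|+|v|+|\vt|\leq\eta .
\label{small}
\ee
We put $\kappa'=\kappa/(c_V\rho_\infty)$ and rewrite \eqref{r2} and \eqref{r3} as
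\be
D_tw=\rho_\infty^{-1}Lw-\nabla\big(k\theta_\infty a+\tfrac k{c_V}z\big)+F_w,\qquad
D_tz=\kappa'\Delta z-k\theta_\infty\dv w+F_z,
\label{pert}
\ee
where
\begin{gather*}
F_w=L\big((\rho^{-1}-\rho_\infty^{-1})w\big)-\dv(w\otimes u)-k\nabla\big((\hth-\theta_\infty)a-\tfrac1{2c_V}\rho|v|^2\big)+f,\\
F_z=\tfrac\kappa{c_V}\Delta\big((\rho^{-1}-\rho_\infty^{-1})z-\tfrac12|v|^2\big)+\dv\big(S[v]v-zu-k(\theta-\theta_\infty)w\big)+g .
\end{gather*}
We keep the term $\dv(a\hu)$ of \eqref{r1} in the main part, since treating it as a perturbation would lose a derivative. The adjoint system to \eqref{r1}, \eqref{pert} is
\be
\begin{gathered}
-D_t\alpha=\hu\cdot\nabla\alpha+k\theta_\infty\dv\vp,\\
-D_t\vp=\rho_\infty^{-1}L\vp+\nabla\alpha+k\theta_\infty\nabla\psi,\qquad
-D_t\psi=\kappa'\Delta\psi+\tfrac k{c_V}\dv\vp .
\end{gathered}
\label{adj}
\ee
It is a transport equation coupled through first-order terms to a backward parabolic system. Such a system with smooth coefficients has a smooth solution for smooth terminal data \cite{Kaw}. We take smooth data at $t=t_1\in[T_1,T_2]$ with zero means and unit $H^1$-norm. Then $\lan\vp\ran_\Om$ and $\lan\psi\ran_\Om$ vanish for all $t$.

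We use the standard functional \cite{MN,Kaw}
\[
\mathcal E=\tfrac1{k\theta_\infty}\|\nabla\alpha\|^2+\|\nabla\vp\|^2+c_V\theta_\infty\|\nabla\psi\|^2-\eta_0(\vp,\nabla\alpha).
\]
The coupling terms cancel in the derivative of the first three summands, and the transport term contributes $O(\eta)\|\nabla\alpha\|^2$. For the last summand, we have
\[
-\frac d{dt}(\vp,\nabla\alpha)\geq\tfrac12\|\nabla\alpha\|^2-K\|\nabla^2(\vp,\psi)\|^2 .
\]
We fix a small $\eta_0$ and then take $\eta$ small. Then $\mathcal E$ is equivalent to $\|\nabla(\alpha,\vp,\psi)\|^2$, and
\[
-\frac{d\mathcal E}{dt}+4c\big(\mathcal E+\|\nabla^2(\vp,\psi)\|^2\big)\leq0 .
\]
Consequently, for $T_1\leq s<s'\leq\min\{s+1,t_1\}$,
\be
\|\nabla\alpha(s)\|+\|(\vp,\psi)\|_{W(\Om\times(s,s'))}\leq Ke^{-2c(t_1-s)},\qquad|\lan\alpha(s)\ran_\Om|\leq K .
\label{adjb}
\ee
The last bound holds because $|D_t\lan\alpha\ran_\Om|\leq\|\nabla\alpha\|$.

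\smallskip
3. We divide $[T_1,t_1]$ by the points $s_j=T_1+j(2M')^{-2}<t_1$ into intervals $I_j$. On each $I_j$, we apply Proposition \ref{pr1} to $u$ with $G=(k\rho_\infty\theta_\infty-p)I$. By \eqref{small}, it gives
\[
\|\nabla v\|_{\cM(\Om\times I_j)}\leq K\eta .
\]
This handles the term $S[v]v$. All other terms of $F_w$ and $F_z$ contain a factor $O(\eta)$ by \eqref{small} and \eqref{fg}. Also, Theorem \ref{th1} bounds $\max_{I_j}X$ and $\|(w,z)\|_{L^2(\Om\times I_j)}$ by $KX(s_j)$. Using \eqref{carl} and \eqref{adjb}, we obtain
\[
\Big|\int_{I_j}\big[(F_w,\vp)+(F_z,\psi)\big]dt\Big|\leq K\eta\,e^{-2c(t_1-s_j)}X(s_j).
\]
The integrand equals $\frac d{dt}[(a,\alpha)+(w,\vp)+(z,\psi)]$.

The conservation of $\lan U-\hU\ran_\Om$, together with \eqref{change} and \eqref{small}, gives
\[
|\lan a\ran_\Om|\leq\bar\de,\qquad|\lan(w,z)\ran_\Om|\leq K(\bar\de+\eta X).
\]
We sum over $j$, take the supremum over the terminal data and add the means. This yields
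\[
X(t_1)\leq K\Big(e^{-2c(t_1-T_1)}X(T_1)+\bar\de+\eta X(t_1)+\eta\sum_je^{-2c(t_1-s_j)}X(s_j)\Big).
\]
If $X(T_1)=0$, then $X=0$ on $[T_1,T_2]$ by Theorem \ref{th1}. Otherwise, let $Z$ be the maximum over $[T_1,T_2]$ of $X(t)/(e^{-c(t-T_1)}X(T_1)+\bar\de)$. The last inequality gives $Z\leq K+K\eta Z$. We now fix $\eta$ so small that $K\eta\leq\frac12$ and conclude that
\be
X(t)\leq K\big(e^{-c(t-T_1)}X(T_1)+\bar\de\big),\qquad T_1\leq t\leq T_2 .
\label{late}
\ee

4. It remains to ensure \eqref{small}. By Corollary \ref{cor1} and \eqref{beta2}, there are $T_1\geq1$ and $\gamma>0$, depending only on $N$ and $\hU$, such that \eqref{small} holds on $[T_1,T_2]$ whenever $X\leq\gamma$ on $[0,T_2]$. In that case, Theorem \ref{th1} on $[0,T_1]$ and \eqref{late} give \eqref{g3} on $[0,T_2]$. In particular, $X\leq K\de\leq\gamma/2$ there if $\de_0$ is small. For $T_2\leq T_1$, Theorem \ref{th1} alone gives the same conclusion. Since $X$ is continuous, we can take $T_2=T'$. This proves the claim.
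\end{proof}

The number $M$ in Theorem \ref{th2} depends neither on $T$ nor on the derivatives of $\hU$. For this reason, global existence requires no uniform bounds for these derivatives.

\begin{corollary}
\label{cor2}
Let $(C_1)$ and one of the following two conditions hold.

1. The constant state $\lan U^0\ran_\Om$ has temperature at least $N^{-1}$, and $\|U^0-\lan U^0\ran_\Om\|_{-1}\leq\de_1(N)$.

2. There is a smooth solution $\hU$ on $[0,\infty)$ with $\hU\in\cB(N)$ and $\hth\geq N^{-1}$ such that $\|U^0-\hU(0)\|_{-1}\leq\de_2(N,\hU)$.

Here $\de_1,\de_2>0$ are sufficiently small. Then problem $\mathcal P$ has a weak solution on $[0,\infty)$, and every such solution satisfies
\[
\|U(t)-\lan U^0\ran_\Om\|_\infty\leq Ke^{-ct}.
\]
\end{corollary}
\begin{proof}
In Case 1, we apply Theorem \ref{th2} to $\hU=\lan U^0\ran_\Om\in\cB(N+N^2/(2c_V))$. Here $\bar\de=0$, so the decay follows from \eqref{g3}, Corollary \ref{cor1} and \eqref{beta2}.

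In Case 2, Lemma \ref{lem3} provides $T<\infty$ with $\|\hU(T)-\lan\hU(0)\ran_\Om\|_{-1}\leq\frac12\de_1(M)$. For small $\de_2$, Theorem \ref{th2} on $[0,T]$ shows that $U(T)$ satisfies the conditions of Case 1 with $M$ in the role of $N$.
\end{proof}

\begin{rem}
\rm 1. Case 2 includes arbitrarily large planar flows. Take smooth data depending only on $x_1$, with positive even $\hr$ and $\hth$ and with odd $\hu=(\hu_1,0,0)$. They generate the 1D flow between the fixed insulated walls $x_1=0,\frac12$. This flow is global and satisfies the required uniform bounds \cite{AKM,ZQ}. The admissible 3D perturbations of it may be discontinuous and arbitrarily large in $L^2(\Om)$.

2. Let $U^0$ be smooth and $\theta^0>0$. Then the solution in Theorem \ref{th2} is smooth by the continuation principle, and it is unique by Theorem \ref{th1}. Weak-star convergence in $L^\infty(\Om)$ implies convergence in $H^{-1}$. Hence the lifespan of smooth solutions is lower semicontinuous on $\cB(N)$ under weak-star convergence of $(\rho^0,m^0,E^0)$.
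\end{rem}

\section{\normalsize\bf Bounds for the homogenization error and fluctuations}
\label{s4}

\noindent\textbf{\ref{s4}.1. A second-order expansion.}
We linearize \eqref{e1}--\eqref{e3} at $\hU$. In the variables \eqref{change}, this means substituting
\[
v\to w/\hr,\qquad\vt\to z/(c_V\hr),\qquad q\to k\hth a+\tfrac k{c_V}z,\qquad(u,\theta)\to(\hu,\hth)
\]
in \eqref{r1}--\eqref{r3} and omitting the terms $S[v]v$ and $v\cdot f$. The adjoint system has smooth coefficients and the same structure as \eqref{adj}.

Fix a finite $t_1\in(0,T]$ and $\chi\in C^\infty(\Om;\mathbb R^5)$. Let $\chi^0$ be the value at $t=0$ of the smooth adjoint solution, written in the original variables, that equals $\chi$ at $t=t_1$. Thus every solution $V$ of the linearized system satisfies $(V(t_1),\chi)=(V(0),\chi^0)$.

\begin{theorem}
\label{th3}
Let the hypotheses of Theorem \ref{th2} hold with $0<\de\leq\de_0$ and $u^0=\hu(0)$. Put $\Lambda=\ln(e+1/\de)$. Then every weak solution satisfies
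\be
\big|(U(t_1)-\hU(t_1),\chi)-(U^0-\hU(0),\chi^0)\big|\leq K(N,\hU,t_1,\chi)\,\de^2\Lambda .
\label{second}
\ee
\end{theorem}
\begin{proof}
Let $Q=Q_{t_1}$. By Theorem \ref{th2}, we have $\max_{t\leq t_1}X+\|(v,\vt,w,z)\|_Q\leq K\de$. We test \eqref{r1}--\eqref{r3} with the adjoint solution and use the formulas
\[
v-\frac w\hr=-\frac{av}\hr,\qquad\vt-\frac z{c_V\hr}=-\frac{a\vt}\hr-\frac{\rho|v|^2}{2c_V\hr}.
\]
The difference in \eqref{second} then equals $O(\|v\|_Q^2+\|\vt\|_Q^2)$ plus integrals of the form
\be
\int_Qav\cdot h,\qquad\int_QS[v]v\cdot h,\qquad\int_Qa\vt h,
\label{three}
\ee
with smooth vector or scalar functions $h$ that do not depend on $U$. We show that they are $O(\de^2\Lambda)$.

\smallskip
1. We separate the part of the velocity generated by the oscillations of the pressure, as in the effective velocity method \cite{H97,DFP}:
\[
v=v_1+v_2,\qquad v_1=\tfrac k\nu\nabla\Delta^{-1}(\hth a),\qquad Lv_1=k\nabla(\hth a).
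\]
Clearly $\|v_1(t)\|\leq K\de$ and $|v_1|\leq K$. The Calder\'on--Zygmund theorem gives $\|\nabla v_1\|_{L^s(Q)}\leq Ks$ for $s\geq2$. By the H\"older inequality with $s=2+\Lambda$,
\be
\big\||\nabla v_1||v|\big\|_Q\leq Ks\,\|v\|_Q^{1-2/s}\leq K\de\Lambda .
\label{yud}
\ee
From \eqref{r1}, the $i$th component of $\frac\nu k\hD v_1$ equals
\[
\hu_jR_{ij}(\hth a)-R_{ij}(\hu_j\hth a)+\partial_i\Delta^{-1}\big(a\hD\hth-\hth\dv w\big).
\]
By \eqref{i3}, its norm in $L^2(Q)$ is at most $K\de$. Together with \eqref{yud}, this gives $\|\cD v_1\|_Q\leq K\de\Lambda$.

Equation \eqref{r2} takes the form
\[
D_t(\rho v_2)+\dv(\rho v_2\otimes u)=Lv_2-k\nabla(\rho\vt)+f-\rho\,\cD v_1,\qquad v_2(0)=-v_1(0).
\]
We apply \eqref{en} with $\zeta=1$. Since $\|v_2\|_Q\leq K\de$ is already known, we obtain
\be
\|\nabla v_2\|_Q^2\leq K\big(\de^2+\|\cD v_1\|_Q\|v_2\|_Q\big)\leq K\de^2\Lambda .
\label{v2}
\ee

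2. Since $v_1$ is a gradient, we have
\[
v_1\dv v_1=\dv(v_1\otimes v_1)-\tfrac12\nabla|v_1|^2,\qquad S[v_1]v_1=\mu\nabla|v_1|^2+\lambda v_1\dv v_1 .
\]
Also $\hth a=\frac\nu k\dv v_1+\lan\hth a\ran_\Om$ and $|\lan\hth a\ran_\Om|\leq K\de$. Integration by parts therefore shows that $\int_Qav_1\cdot h$ and $\int_QS[v_1]v_1\cdot h$ are $O(\de^2)$.

The remaining parts of the first two integrals \eqref{three} are
\[
\int_Qav_2\cdot h,\qquad\int_QS[v_1]v_2\cdot h,\qquad\int_QS[v_2]v\cdot h .
\]
We have $\|a\|_{-1}+\|S[v_1]\|_{-1}\leq K\de$ and $\|v\|_Q\leq K\de$. Hence each of them is at most $K\de\|v_2\|_{L^2(0,t_1;H^1)}\leq K\de^2\Lambda^{1/2}$ in modulus.

\smallskip
3. For the third integral, we put $\psi=(1-\Delta)^{-1}(ha)$. By \eqref{r1},
\[
\|\psi(t)\|_1+\|D_t\psi(t)\|\leq K\de,\qquad|\nabla\psi|\leq K .
\]
We have $\int_Qa\vt h=\int_Q\vt\psi-\int_Q\vt\Delta\psi$, and the first term is $O(\de^2)$. Testing \eqref{r3} with $\psi$ gives
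\[
\kappa\int_Q\vt\Delta\psi=(z,\psi)\Big|_0^{t_1}-\int_Q\big[zD_t\psi+(zu+k\theta w)\cdot\nabla\psi\big]-\int_0^{t_1}(g,\psi)\,dt+\int_QS[v]v\cdot\nabla\psi .
\]
All terms on the right except the last one are $O(\de^2)$. By \eqref{yud} and \eqref{v2}, the modulus of the last one is at most
\[
C\big\||\nabla v_1||v|\big\|_Q\|\nabla\psi\|_Q+K\|\nabla v_2\|_Q\|v\|_Q\leq K\de^2\Lambda .\qedhere
\]
\end{proof}

\medskip
\noindent\textbf{\ref{s4}.2. Periodic rapidly oscillating data.}
Let $J=[0,1)^3$, and let $\lan\cdot\ran$ denote the mean over $\xi\in J$. Let $U^0(\xi,x)$ be measurable and $1$-periodic in $\xi$. We assume that, for all $\xi$,
\[
U^0(\xi,\cdot)\in\cB(N),\qquad\|\nabla_xU^0(\xi,\cdot)\|_\infty\leq N .
\]
No regularity in $\xi$ is required. For an integer $1/\ve$, we denote by $\mathcal P_\ve$ problem $\mathcal P$ with the data $U^0_\ve(x)=U^0(x/\ve,x)$. Its weak solutions are denoted by $U_\ve$.

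The homogenized problem is problem $\mathcal P$ with $\hU(0)=\lan U^0\ran$, that is,
\[
\hr(0)=\lan\rho^0\ran,\qquad\hu(0)=\frac{\lan\rho^0u^0\ran}{\lan\rho^0\ran},\qquad
\hth(0)=\frac{\lan\rho^0\theta^0\ran}{\lan\rho^0\ran}+\frac{\lan\rho^0|u^0-\hu(0)|^2\ran}{2c_V\lan\rho^0\ran}.
\]
The last term is the heat produced in the initial layer. These formulas are the Eulerian counterpart of the 1D averaging rule in \cite{Z26}.

In the rest of the paper, we assume that the homogenized problem has a solution $\hU$ that satisfies $(C_2)$ for some $0<T\leq\infty$. For example, after enlarging $N$, this holds with $T=\infty$ if $U^0$ does not depend on $x$ and $\theta^0\geq N^{-1}$.

\begin{theorem}
\label{th4}
1. For all sufficiently small $\ve$, problem $\mathcal P_\ve$ has a weak solution on the whole time interval. Every weak solution belongs to $\cB(M)$ and satisfies, for all $t$,
\begin{gather*}
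\|U_\ve(t)-\hU(t)\|_{-1}+\|(u_\ve-\hu,\theta_\ve-\hth)\|_{L^2(Q\cap(\Om\times(t,t+1)))}\leq K\ve,\\
\|(u_\ve-\hu,\theta_\ve-\hth)(t)\|_\infty\leq K(1+t^{-1/8})\ve^{1/11},\qquad
\Big\|\frac1{\rho_\ve}-\frac{1+\beta_\ve}{\hr}\Big\|_{L^\infty(Q)}\leq K\ve^{1/11}.
\end{gather*}
Here $\beta_\ve$ is defined by \eqref{beta}, and $K$ depends neither on $\ve$ nor on $t$.

2. If $\rho^0\neq\lan\rho^0\ran$ on a set of positive measure, then $\liminf_{\ve\to0}\ve^{-1}\|u_\ve-\hu\|_{Q_{t_1}}>0$ for every finite $t_1\in(0,T]$.

3. If $u^0$ does not depend on $\xi$ and $\sup_\xi\|U^0(\xi,\cdot)\|_{C^2(\Om)}<\infty$, then, for $t_1$ and $\chi$ as above,
\[
|(U_\ve(t_1)-\hU(t_1),\chi)|\leq K(t_1,\chi)\,\ve^2\ln(e+1/\ve).
\]
\end{theorem}
\begin{proof}
1. Let $y=U^0-\lan U^0\ran$, and divide $\Om$ into the cells $\Om_j=\ve(j+J)$. On $\Om_j$, we have $y(x/\ve,x)=y(x/\ve,\ve j)+O(\ve)$, and the first term has zero mean. The Poincar\'e inequality on the cells gives $\de\leq K\ve$. It remains to apply Theorem \ref{th2}.

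\smallskip
2. Choose a smooth periodic $h(\xi,x)$ with $\int_\Om\lan(\rho^0-\lan\rho^0\ran)h\ran dx=1$. Let $\hD h_\ve=0$ and $h_\ve(x,0)=h(x/\ve,x)$. Then $|h_\ve|+\ve|\nabla h_\ve|\leq K$ in $Q_{t_1}$. Put $b_\ve=\ve^{-1}\|v\|_{Q_{t_1}}$. By \eqref{r1},
\[
(a,h_\ve)(t)=(a,h_\ve)(0)+\int_0^t(w,\nabla h_\ve)\,ds=1+O(\ve)+O(b_\ve).
\]
Next we test \eqref{r2} with $\vp=\zeta(t)\nabla\Delta^{-1}(h_\ve/\hth)$, where $\zeta\in C_0^\infty(0,t_1)$ and $\int\zeta\,dt=1$. We have $\|\vp\|_1+\|D_t\vp\|+\ve\|\vp\|_2\leq K$. By Item 1,
\[
k\int_0^{t_1}\zeta\,(a,h_\ve)\,dt=-\int_0^{t_1}(v,L\vp)\,dt+O(\ve)=O(b_\ve)+O(\ve).
\]
Comparing the two formulas, we get $1\leq K(b_\ve+\ve)$.

\smallskip
3. Let $H(\xi,x)=y(\xi,x)\cdot\chi^0(x)$, so that $\lan H\ran=0$. Then
\[
(U_\ve^0-\hU(0),\chi^0)=\int_J\ve^3\sum_jH\big(\xi,\ve(j+\xi)\big)\,d\xi=O(\ve^2).
\]
Indeed, for each $\xi$, the integrand is a midpoint rule for $\int_\Om H(\xi,x)\,dx$ on a shifted mesh. It remains to apply Theorem \ref{th3}.
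\end{proof}

The function $(1+\beta_\ve)/\hr$ is the 3D analogue of the two-scale specific volume of Bakhvalov and Eglit. If $\cD$ is replaced with $\hD$ in \eqref{beta}, then $\eta=(1+\beta)/\hr$ satisfies
\[
\nu\hD\eta=(\nu\dv\hu-\hp)\,\eta+k\hth,
\]
which is their equation, cf.\ \cite[Section 4]{Z26}. In a uniform bound, $\beta_\ve$ has to be transported by $u_\ve$, because the discontinuities of the density move with the true flow.

\medskip
\noindent\textbf{\ref{s4}.3. Random rapidly oscillating data.}
We keep $U^0(\xi,x)$ and $\hU$ as above. Let $\xi_j$ be independent random points, uniformly distributed in $J$. We now define
\[
U^0_\ve(x)=U^0(\xi_j,x)\ \ \text{for}\ \ x\in\Om_j,\qquad\de_\ve=\|U^0_\ve-\hU(0)\|_{-1}.
\]

\begin{theorem}
\label{th5}
1. We have $\mathbb E\,\de_\ve^2\leq K\ve^2$ and $\mathbb P(\de_\ve>\de_0)\leq Ke^{-c/\ve^3}$. Thus all assertions of Theorem \ref{th2}, with $\de=\de_\ve$, hold with probability at least $1-Ke^{-c/\ve^3}$.

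2. Let $u^0$ be independent of $\xi$. Then, on the event $\de_\ve\leq\de_0$, every weak solution satisfies
\[
\big|\ve^{-3/2}(U_\ve(t_1)-\hU(t_1),\chi)-Z_\ve\big|\leq R_\ve .
\]
Here $Z_\ve$ and $R_\ve$ are random variables that do not depend on the choice of the solution. As $\ve\to0$, $R_\ve$ tends to $0$ in probability, and $Z_\ve$ converges in law to the centered normal distribution with the variance
\[
\int_\Om\Big\lan\big((U^0-\lan U^0\ran)\cdot\chi^0\big)^2\Big\ran\,dx .
\]
\end{theorem}
\begin{proof}
1. The restrictions of $U^0_\ve-\hU(0)$ to the $\ve^{-3}$ cells are independent and centered. Since $L^{6/5}(\Om)\subset H^{-1}$, each of them has the $H^{-1}$-norm at most $K\ve^{5/2}$. Hence $\mathbb E\,\de_\ve^2\leq K\ve^2$.

The function $U^0_\ve-\hU(0)$ is bounded. Therefore its Fourier modes with $|n|>n_0$ contribute at most $\de_0/2$ to $\de_\ve$, where $n_0$ does not depend on $\ve$. Each of the remaining Fourier coefficients is a sum of $\ve^{-3}$ independent centered terms of size $O(\ve^3)$. Hoeffding's inequality gives the bound for the probability.

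\smallskip
2. By Theorem \ref{th3}, we can take
\[
Z_\ve=\ve^{-3/2}(U^0_\ve-\hU(0),\chi^0),\qquad R_\ve=K\ve^{-3/2}\de_\ve^2\ln(e+1/\de_\ve),
\]
with $R_\ve=0$ if $\de_\ve=0$. By Item 1, the ratios $\de_\ve/\ve$ are bounded in probability, so $R_\ve\to0$ in probability.

With $H$ from the proof of Theorem \ref{th4}, the variable $Z_\ve$ is a sum of independent centered terms $\ve^{3/2}(H(\xi_j,\ve j)+O(\ve))$. Its variance tends to $\int_\Om\lan H^2\ran dx$. The Lindeberg theorem completes the proof.
\end{proof}

\renewcommand{\refname}{\begin{center}{\normalsize\textbf{REFERENCES}}\end{center}}
\end{document}
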